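# A direct proof of the structure theorem for $\mathcal A$-compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassalle and Turco proved that, for a right-accessible Banach operator ideal $\mathcal A$, the ideal of $\mathcal A$-compact operators is regular, is a dual ideal, equals $(\mathcal A^{\min})^{\rm sur}$, and has maximal hull $(\mathcal A^{\max})^{\rm sur}$. We prove this, with equality of norms, from the definitions, using only finite nets and the theorems of Hahn–Banach and Goldstine. We also give short proofs of their approximation theorems, and show that the accessibility hypothesis cannot be omitted.

## 1. The theorem and its background

Spaces are real or complex. We write $B_E$ for the closed unit ball of a Banach space $E$, and regard $F$ as a subspace of $F''$ through the canonical map $J_F$. The operator $q_E:\ell_1(B_E)\to E$ sends $e_x$ to $x$. An operator is *approximable* if it is a norm limit of finite rank operators.

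Throughout, $\mathcal A$ is a Banach operator ideal. Every ideal norm is given the value $\infty$ outside its ideal, so an equality of norms includes the equality of the ideals.

For $K\subset F$ put
$$m_{\mathcal A}(K)=\inf\{\|U\|_{\mathcal A}:\ U\in\mathcal A(X,F),\ M\subset B_X\text{ compact},\ K\subset U(M)\}.$$
The set $K$ is *relatively $\mathcal A$-compact* if $m_{\mathcal A}(K)<\infty$. The ideal $\mathcal K_{\mathcal A}$ of *$\mathcal A$-compact operators* is defined by $\|T\|_{\mathcal K_{\mathcal A}}=m_{\mathcal A}(T(B_E))$ for $T:E\to F$. The ideal is due to Carl and Stephani [CS], and its norm to Lassalle and Turco [LT].

The usual procedures on an ideal $\mathcal B$ are given by
$$\|T\|_{\mathcal B^{d}}=\|T'\|_{\mathcal B},\qquad \|T\|_{\mathcal B^{\rm reg}}=\|J_FT\|_{\mathcal B},\qquad \|T\|_{\mathcal B^{\rm sur}}=\|Tq_E\|_{\mathcal B},$$
$$\|T\|_{\mathcal B^{\min}}=\inf\{\|U\|_{\mathcal B}: T=RUS,\ R,S\text{ approximable contractions}\},$$
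$$\|T\|_{\mathcal B^{\max}}=\sup\{\|RTS\|_{\mathcal B}: R,S\text{ approximable contractions}\}.$$

The ideal $\mathcal A$ is *right-accessible* [DF, 21.2] if, for every $U:X\to G$ with $\dim X<\infty$ and every $\varepsilon>0$, there is a finite-dimensional subspace $N$ with $U(X)\subset N\subset G$ and
$$\|U:X\to N\|_{\mathcal A}\le(1+\varepsilon)\|U:X\to G\|_{\mathcal A}.$$

The results that [LT] announces as its main ones (Corollary 2.3 and Propositions 2.9 and 2.12–2.14) concern right-accessible ideals. We prove them in the following form.

**Theorem 1.**

(a) *If $\mathcal A$ is right-accessible, then isometrically*
$$\mathcal K_{\mathcal A}=\mathcal K_{\mathcal A}^{dd}=\mathcal K_{\mathcal A}^{\rm reg}=(\mathcal A^{\min})^{\rm sur}.$$
*In particular, $\mathcal K_{\mathcal A}$ is regular and is a dual ideal.*

(b) *For every $\mathcal A$, isometrically, $\mathcal K_{\mathcal A}^{\max}=(\mathcal A^{\max})^{\rm sur}$.*

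**Earlier proofs.** For $p$-compact operators, invariance under passage to the bidual was proved by Delgado, Piñeiro and Serrano [DPS]. The isometric theory and the maximal hull are due to Galicer, Lassalle and Turco [GLT] and, independently, to Pietsch [P2].

The simplest proof known to me for general right-accessible ideals is that of [LT]. It uses:

- the Carl–Stephani identity $\mathcal K_{\mathcal A}=(\mathcal A\circ\mathcal K)^{\rm sur}$ and Grothendieck's description of compact sets;
- the approximation property of $\ell_\infty(\Gamma)$;
- the regularity theorem for minimal ideals on spaces whose duals have the approximation property [DF, 22.8], which rests on the tensor-norm representation of minimal ideals and on local reflexivity;
- the rules for combining hulls and kernels [P1, 8.7.14–15].

**What is new.** The proof below keeps from this list only a weak form of local reflexivity, which we prove in a paragraph. It uses no tensor norms, no approximation property and no calculus of hulls.

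All of (a) follows from one cycle of four inequalities, three of which are immediate. For the fourth, we expand a lifting of $J_FTq_E$ into finite rank terms and move each term from $F''$ back to $F$. Part (b), stated in [LT] for right-accessible ideals, is proved without that hypothesis.

Sections 2 and 3 contain the entire proof. Section 4 treats the approximation theorems of [LT], and Section 5 shows that (a) fails for some ideals. Neither is needed for Theorem 1.

## 2. Three elementary lemmas

These facts are essentially known. We prove them so that nothing needs to be quoted.

**Lemma 1 (lifting).** *Let $V:\ell_1(\Gamma)\to G$ and $U:X\to G$ be operators. Suppose that $M\subset B_X$ is compact and that $Ve_\gamma\in U(M)$ for all $\gamma$. Then $V=US$ for a contraction $S:\ell_1(\Gamma)\to X$. For every $\varepsilon>0$ we can write $S=\sum S_n$, with $S_n$ of finite rank and $\sum\|S_n\|\le1+\varepsilon$.*

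*In particular, $\|V\|_{\mathcal A}\le\|V\|_{\mathcal K_{\mathcal A}}$ for every operator $V$ defined on $\ell_1(\Gamma)$.*

*Proof.* The norm of an operator on $\ell_1(\Gamma)$ is the supremum of its norms on the vectors $e_\gamma$. Define $S$ by choosing $Se_\gamma\in M$ with $USe_\gamma=Ve_\gamma$.

For $n\ge0$, let $L_ne_\gamma$ be a point nearest to $Se_\gamma$ in a fixed finite $2^{-n}\varepsilon/3$-net of $M$. Then $L_n$ is a finite rank contraction and $\|S-L_n\|\le2^{-n}\varepsilon/3$. Take $S_0=L_0$ and $S_n=L_n-L_{n-1}$ for $n\geq 1$. The latter have norm at most $2^{-n}\varepsilon$. ∎

We shall use the following observation twice.

**(∗)** If $\dim N<\infty$ and $c>1$, then $B_N$ lies in the convex hull of finitely many points of $N$ of norm less than $c$.

To see this, cover $B_N$ by small cubes and take their vertices.

The next lemma is a weak form of the principle of local reflexivity [LR]. Proofs of that principle by separation are well known; compare [St].

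**Lemma 2.** *If $N\subset F''$ is finite-dimensional and $c>1$, there is an operator $R:N\to F$ with $\|R\|\le c$ that is the identity on $N\cap F$.*

*Proof.* Choose $z_1,\dots,z_k$ as in (∗), and give $F^k$ the maximum norm. Consider the tuples $(Rz_1,\dots,Rz_k)$, where $R:N\to F$ is linear and is the identity on $N\cap F$. They form a nonempty convex set. It suffices to show that this set meets the open ball of radius $c$.

If it does not, Hahn–Banach gives $f_1,\dots,f_k\in F'$ with $\sum\|f_i\|=1$ and $\operatorname{Re}\sum f_i(Rz_i)\ge c$ for every such $R$.

By linear algebra, each $z\in F''$ agrees on $f_1,\dots,f_k$ with some point of $F$. Extend a basis of $N\cap F$ to a basis of $N$, and send each added vector to such a point. This gives an admissible $R$ with $f_i(Rz)=z(f_i)$ for all $z\in N$ and all $i$. Then
$$c\le\operatorname{Re}\sum z_i(f_i)\le\max\|z_i\|<c,$$
a contradiction. ∎

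The last lemma is the standard completeness argument; for $\mathcal K_{\mathcal A}$ see [T, §3].

**Lemma 3.** *Let $\mathcal B$ be $\mathcal A^{\min}$ or $\mathcal K_{\mathcal A}$. For a norm convergent series $V=\sum V_n$ of operators $Z\to F$, we have $\|V\|_{\mathcal B}\le\sum\|V_n\|_{\mathcal B}$. Consequently $\mathcal B$ is complete.*

*Proof.* Suppose $\sum\|V_n\|_{\mathcal B}<c$. In the first case write $V_n=R_nU_nS_n$, with $U_n:X_n\to Y_n$ and approximable contractions $R_n,S_n$. In the second write $V_n(B_Z)\subset U_n(M_n)$, with $M_n\subset B_{X_n}$ compact. In both cases we can arrange $\sum\|U_n\|_{\mathcal A}<c$.

Choose $t_n\in(0,1]$ with $t_n\to0$ and $\sum t_n^{-2}\|U_n\|_{\mathcal A}<c$. Put $X=(\bigoplus X_n)_{c_0}$.

In the first case, $V=RUS$ through $X$ and $(\bigoplus Y_n)_{\ell_1}$, where
$$Sz=(t_nS_nz)_n,\qquad U(x_n)_n=(t_n^{-2}U_nx_n)_n,\qquad R(y_n)_n=\sum t_nR_ny_n.$$
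The contractions $R$ and $S$ are approximable because $t_n\to0$.

In the second case, $V(B_Z)\subset U(M)$, where $U(x_n)_n=\sum t_n^{-1}U_nx_n$ and $M=\prod t_nM_n$. The set $M\subset B_X$ is compact because $t_n\to0$.

In both cases $\|U\|_{\mathcal A}<c$, since $\mathcal A$ is complete. ∎

## 3. Proof of Theorem 1

Fix $T:E\to F$, and write $q=q_E$ and $J=J_F$.

### Part (a)

We prove
$$\|Tq\|_{\mathcal A^{\min}}\ \ge\ \|T\|_{\mathcal K_{\mathcal A}}\ \ge\ \|T''\|_{\mathcal K_{\mathcal A}}\ \ge\ \|JT\|_{\mathcal K_{\mathcal A}}\ \ge\ \|Tq\|_{\mathcal A^{\min}}.$$

*First inequality.* Suppose $Tq=RUS$ with approximable contractions $R,S$. Then $T(B_E)\subset RU(M)$, where $M$ is the compact closure of $S(B_{\ell_1(B_E)})$.

*Second inequality.* Suppose $T(B_E)\subset U(M)$ with $M$ compact. The set $JU(M)$ is norm compact, hence weak\* closed. By Goldstine's theorem it contains $T''(B_{E''})$.

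*Third inequality.* We have $JT(B_E)\subset T''(B_{E''})$.

*Fourth inequality.* Suppose $JT(B_E)\subset U(M)$, with $U\in\mathcal A(X,F'')$ and $M\subset B_X$ compact. Restrict $U$ to the closed subspace $U^{-1}(F)$, and intersect $M$ with that subspace. This preserves the inclusion and does not increase $\|U\|_{\mathcal A}$. So we may assume $U(X)\subset F$. The norm $\|U\|_{\mathcal A}$ is still computed with codomain $F''$.

Let $\varepsilon>0$. Lemma 1 gives
$$JTq=\sum US_n,\qquad\sum\|S_n\|\le1+\varepsilon,$$
where each $S_n$ has finite-dimensional range $X_n\subset X$.

By right-accessibility, $U$ restricts to an operator $U_n:X_n\to N_n$, where $N_n\subset F''$ is finite-dimensional and $\|U_n\|_{\mathcal A}\le(1+\varepsilon)\|U\|_{\mathcal A}$. Lemma 2 gives $R_n:N_n\to F$, of norm at most $1+\varepsilon$, that is the identity on $N_n\cap F$. Since $U(X_n)\subset N_n\cap F$, we get
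$$Tq=\sum R_nU_nS_n.$$
The operators $R_n$ and $S_n$ have finite rank, so Lemma 3 yields
$$\|Tq\|_{\mathcal A^{\min}}\le\sum\|R_n\|\,\|U_n\|_{\mathcal A}\,\|S_n\|\le(1+\varepsilon)^3\|U\|_{\mathcal A}.$$
Let $\varepsilon\to0$ and take the infimum over $U$. ∎

### Part (b)

Let $R$ be any approximable contraction defined on $F$. The letter $Q$ denotes a projection of $\ell_1(B_E)$ onto finitely many coordinates.

Suppose $c=\|T\|_{\mathcal K_{\mathcal A}^{\max}}<\infty$. If $S:Z\to\ell_1(B_E)$ satisfies $S=QS$ for some $Q$, then Lemma 1 gives
$$\|RTqS\|_{\mathcal A}\le\|RTqQ\|_{\mathcal A}\|S\|\le\|RT(qQ)\|_{\mathcal K_{\mathcal A}}\|S\|\le c\|S\|.$$
These $S$ form a dense subspace of the approximable operators. Since $\mathcal A$ is complete, the bound extends to every approximable $S$. Thus $\|Tq\|_{\mathcal A^{\max}}\le c$.

Conversely, suppose $c=\|Tq\|_{\mathcal A^{\max}}<\infty$. Let $S:Z\to E$ have finite rank, with $\|S\|<1$. By (∗), $S(B_Z)$ lies in the convex hull of a finite subset of $B_E$. Hence, for some $Q$, it lies in $qQ(M)$, where $M=Q(B_{\ell_1(B_E)})$ is compact. Therefore
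$$\|RTS\|_{\mathcal K_{\mathcal A}}\le\|RTqQ\|_{\mathcal A}\le c.$$
By homogeneity and the completeness of $\mathcal K_{\mathcal A}$, we have $\|RTS\|_{\mathcal K_{\mathcal A}}\le c\|S\|$ for every approximable $S$. Thus $\|T\|_{\mathcal K_{\mathcal A}^{\max}}\le c$. ∎

**Remark on the hypothesis.** In [LT], right-accessibility is expressed by the equivalent isometric identity $\mathcal A^{\min}=\mathcal A\circ\overline{\mathcal F}$, where $\overline{\mathcal F}$ denotes the approximable operators. Here is a direct check that this implies the condition we used.

Let $U\neq0$ have finite-dimensional domain, and let $\delta>0$. The identity gives $U=RV$, with $R$ an approximable contraction and $\|V\|_{\mathcal A}\le(1+\delta)\|U\|_{\mathcal A}$. Let $\pi$ be a projection onto the range of $V$. Take a finite rank operator $L$ so close to $R$ that $\widetilde R=L+(R-L)\pi$ has norm at most $1+\delta$. Then $U=\widetilde RV$. As a map into the finite-dimensional range of $\widetilde R$, it has $\mathcal A$-norm at most $(1+\delta)^2\|U\|_{\mathcal A}$.

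## 4. The approximation theorems

Here $\mathcal A$ is arbitrary. The space $E$ has the *$\mathcal A$-approximation property* if some net of finite rank operators $R_i:E\to E$ tends to the identity uniformly on every relatively $\mathcal A$-compact set $K$. It has the *strong* property if one can arrange $m_{\mathcal A}((R_i-I)K)\to0$ for every such $K$. Finite unions of such sets are again relatively $\mathcal A$-compact, so either property can be checked on one $K$ at a time.

Let $E'_{\mathcal A}$ be $E'$ with the seminorms $p_K(x')=\sup_{x\in K}|x'(x)|$. For a locally convex space $G$, let $\mathcal L_\epsilon(E'_{\mathcal A},G)$ be the space of continuous linear maps, with the topology of uniform convergence on $B_{E'}$. The tensor $x\otimes g$ acts by $x'\mapsto x'(x)g$.

**Theorem 2** ([LT, Theorem 3.11 and Propositions 3.7–3.8]). *The following are equivalent.*

1. *$E$ has the $\mathcal A$-approximation property.*
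2. *$E\otimes G$ is dense in $\mathcal L_\epsilon(E'_{\mathcal A},G)$ for every locally convex $G$.*
3. *$E\otimes E'$ is dense in $\mathcal L_\epsilon(E'_{\mathcal A},E'_{\mathcal A})$.*
4. *For every Banach space $Y$, the finite rank operators are dense in $\mathcal K_{\mathcal A}(Y,E)$ in operator norm.*

*The strong property is equivalent to (4) with the norm of $\mathcal K_{\mathcal A}$.*

The first part of the proof reduces Schwartz's classical argument [Sc] to one identity. The second uses factorization through a reflexive space, in the manner of Johnson [J1].

*Proof.* Transposition maps the finite rank operators on $E$ onto $E\otimes E'$, and
$$\sup_{x'\in B_{E'}}p_K(R'x'-x')=\sup_{x\in K}\|Rx-x\|.$$
So (1) says exactly that the identity of $E'_{\mathcal A}$ lies in the closure of $E\otimes E'$. Hence (2)⇒(3)⇒(1). For a continuous linear $T:E'_{\mathcal A}\to G$, composition with $T$ is continuous, sends the identity to $T$, and sends $E\otimes E'$ into $E\otimes G$. Hence (1)⇒(2).

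For (1)⇒(4), approximate $T$ by $R_iT$, using $K=T(B_Y)$.

For (4)⇒(1), let $K\subset U(M)$ be as in the definition of $m_{\mathcal A}$. Apply Lemma 1 to the map $\ell_1(K)\to E$, $e_x\mapsto x$. It gives $x=U\sum S_ne_x$ for $x\in K$, with $\sum\|S_n\|\le2$. Discard zero terms, let $X_n$ be the range of $S_n$, and put $a_n=\|S_n\|^{1/2}$.

The space $H=(\bigoplus X_n)_{\ell_2}$ is reflexive. The operator $W(y_n)_n=2\sum a_ny_n$ on $H$ is approximable, by Cauchy–Schwarz. Each $x\in K$ is the image under $UW$ of $(S_ne_x/(2a_n))_n\in B_H$. Thus $UW$ induces an injective $\mathcal A$-compact operator $V$ on the reflexive space $Y=H/\ker(UW)$, with $K\subset V(B_Y)$.

Since $Y$ is reflexive and $V$ is injective, $V'(E')$ is norm dense in $Y'$. By (4), approximate $V$ by a finite sum $\sum y_j'\otimes x_j$. Then approximate each $y_j'$ by some $V'x_j'$. For $R=\sum x_j'\otimes x_j$, this makes
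$$\sup_{x\in K}\|Rx-x\|\le\|RV-V\|$$
as small as we wish.

The same two arguments prove the strong version, because $m_{\mathcal A}((R-I)K)\le\|RV-V\|_{\mathcal K_{\mathcal A}}$ and $\|y'\otimes x\|_{\mathcal K_{\mathcal A}}=\|y'\|\|x\|$. ∎

## 5. Accessibility cannot be omitted

In [T, §2], the isometric identity $\mathcal K_{\mathcal A}=\mathcal K_{\mathcal A}^{dd}$ is quoted from the journal version of [LT] without an accessibility hypothesis. It is false in that generality. I have not seen the following example in the literature.

**Proposition 3.** *There is a Banach operator ideal $\mathcal A$ with the following property. For every $c$ there are a Banach space $F$ and an operator $T:\ell_1^n\to F$ such that*
$$\|T''\|_{\mathcal K_{\mathcal A}}=\|J_FT\|_{\mathcal K_{\mathcal A}}\le1\qquad\text{and}\qquad\|T\|_{\mathcal K_{\mathcal A}}>c.$$

We use two published theorems.

- (Pisier [Pi].) There is a separable infinite-dimensional Banach space $P$ such that $P'$ has cotype 2 and every approximable operator $P\to P$ is nuclear.
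- (Dvoretzky–Rogers [DR].) Every infinite-dimensional Banach space contains an unconditionally convergent series that is not absolutely convergent.

Pisier's space is the known source of non-accessible ideals [DF, 31.6]. The weak\* limit construction below follows an idea of Johnson [J2].

*Proof.* Write $\nu$ for the nuclear norm. By the closed graph theorem, there is $C$ with $\nu(L)\le C\|L\|$ for all approximable $L:P\to P$.

Let $\mathcal A$ consist of the operators $\sum R_kS_k$, where $S_k$ maps into $P$, $R_k$ is defined on $P$, and $\sum\|R_k\|\|S_k\|<\infty$. With the infimum of these sums as its norm, $\mathcal A$ is a Banach operator ideal.

*Construction.* By Dvoretzky–Rogers in $P'$, there are contractions $v=(f_1,\dots,f_n):P\to\ell_1^n$ with $\sum\|f_i\|$ arbitrarily large. Choose a contraction $u:\ell_1^n\to P$ with $f_i(ue_i)\ge\|f_i\|/2$. Then $\nu(u)\ge\operatorname{tr}(vu)\ge\frac12\sum\|f_i\|$. We may therefore fix $u$ with $\nu(u)>Cc$.

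Let $N$ be the range of $u$. Choose finite-dimensional spaces $N\subset P_1\subset P_2\subset\cdots$ with union dense in $P$. Put
$$G=\Big(\bigoplus_kP_k/N\Big)_{\ell_1},\qquad F=\Big\{(x,y)\in P\oplus_\infty G:\ x+N=\sum_k y_k\text{ in }P/N\Big\}.$$
Define $T:\ell_1^n\to F$ by $Tz=(uz,0)$.

*Upper bound.* For $x\in P_k$, let $j_kx=(x,y)\in F$, where $y$ has the entry $x+N$ in position $k$ and zeros elsewhere. Each $j_k$ is a contraction, and $j_kx=(x,0)$ for $x\in N$. The weak\* limit of the $j_k$ along a free ultrafilter extends to a contraction $W:P\to F''$ with $Wu=J_FT$. Hence $\|J_FT\|_{\mathcal K_{\mathcal A}}\le\|W\|_{\mathcal A}\le1$. Also $T''=J_FT$, since the domain is finite-dimensional.

*Lower bound.* Every operator $R:P\to G$ is the norm limit of its truncations to finitely many summands. Otherwise there would be $\delta>0$ and norm-one functionals $g_i\in G'$, supported on successive finite blocks, with $\|R'g_i\|>\delta$. But $\|\sum_{i\le m}\pm R'g_i\|\le\|R\|$ for all $m$ and all signs, which contradicts the cotype 2 of $P'$.

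The second coordinate maps $F$ onto $G$ with finite-dimensional kernel, so $F$ is isomorphic to $N\oplus G$. Therefore every operator $P\to F$ is approximable.

Let $\sigma:F\to P$ be the first coordinate, so that $\sigma T=u$. For any representation $T=\sum R_kS_k$ through $P$,
$$\nu(u)\le\sum\nu(\sigma R_k)\|S_k\|\le C\sum\|R_k\|\|S_k\|.$$
By Lemma 1, $\|T\|_{\mathcal K_{\mathcal A}}\ge\|T\|_{\mathcal A}\ge\nu(u)/C>c$. ∎
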